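# 2-local homomorphisms and derivations of C\*-algebras with arbitrary Banach targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every 2-local homomorphism from a C\*-algebra into a Banach algebra is a bounded linear homomorphism. Consequently, every 2-local derivation from a C\*-algebra into a Banach bimodule is a derivation. The first statement solves a problem of Peralta. The second is the nonlinear counterpart of Johnson's theorem on local derivations. The interpolating homomorphisms need not respect an involution or be uniformly bounded, and each need only be defined on the closed subalgebra generated by the pair it interpolates.

## 1. Introduction

Algebras are complex unless stated otherwise. A map $T:A\to B$ between Banach algebras is a *2-local homomorphism* if, for all $a,b\in A$, some bounded homomorphism $A\to B$ agrees with $T$ at $a$ and $b$. A *2-local derivation* into a bimodule is defined in the same way. Neither linearity nor continuity is assumed.

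### Known results

Kowalski and Słodkowski [13] proved that scalar-valued 2-local homomorphisms are linear and multiplicative. Šemrl [17] began the operator-valued theory.

* **With an involution.** Burgos, Fernández-Polo, Garcés and Peralta [6] proved that 2-local \*-homomorphisms from von Neumann algebras into C\*-algebras are \*-homomorphisms. Cabello and Peralta [7] extended this to all C\*-algebras.
* **Without an involution.** Peralta [15] proved that *bounded linear* 2-local homomorphisms between C\*-algebras are multiplicative. He asked whether linearity can be dropped [15, §3]. Recently Tian and Xu [18] proved that 2-local *automorphisms* of a *separable* C\*-algebra are automorphisms.
* **Derivations.** Extending work of Kadison [12], Johnson [11] proved that *linear* local derivations from a C\*-algebra into any Banach bimodule are derivations. The 2-local problem for maps $A\to A$ was solved for von Neumann algebras by Ayupov and Kudaybergenov [4]. It was recently solved for all C\*-algebras by Tian and Xu [18] and by Huang, Li and Li [10]. For module-valued maps, the results I know require additional structure, as for maps $M_n(A)\to M_n(X)$ with $n\ge3$ [5, 9].

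### New results

**Theorem A.** *Let $A$ be a C\*-algebra, $B$ a Banach algebra and $T:A\to B$ a map. Suppose that for all $a,b\in A$ there is a constant $M(a,b)$ such that*
$$\|p(T(a),T(b))\|\le M(a,b)\,\|p(a,b)\|$$
*for every polynomial $p$ in two noncommuting variables without constant term. Then $T$ is linear, multiplicative and bounded.*

**Corollary B.** *Every 2-local homomorphism from a C\*-algebra into a Banach algebra is a bounded homomorphism.*

This answers Peralta's question. Since automorphisms of C\*-algebras are bounded, it also shows that a 2-local automorphism of any C\*-algebra is an injective homomorphism. We do not address surjectivity.

**Corollary C.** *Every 2-local derivation $\partial$ from a C\*-algebra $A$ into a Banach $A$-bimodule $X$ is a derivation.*

*Proof.* Derivations $A\to X$ are bounded [16]. Hence $a\mapsto(a,\partial(a))$ is a 2-local homomorphism into the Banach algebra $A\oplus X$ with product $(a,x)(b,y)=(ab,ay+xb)$. Apply Corollary B. ∎

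To my knowledge, both corollaries are new even when $A$ is a von Neumann algebra. Section 7 shows that four natural extensions are false.

### Method

In the \*-preserving case, the value of a homomorphism at $a+ib$ determines its values at the self-adjoint elements $a$ and $b$. This fails without an involution. The proofs in [10, 18] use pure states that separate the points of the target, and a general Banach target offers no substitute for them.

We first prove linearity on subalgebras of the form $D\otimes M_2$, using non-self-adjoint deformations of matrix cones (§§3–4). Next we show that the images of the hereditary subalgebras of this form generate an ideal $Z$ annihilated by every additivity defect of $T$ (§5). Finally we show that these defects belong to $Z$, which forces them to vanish (§6).

## 2. Preliminaries

Write $\langle a\rangle$ and $\langle a,b\rangle$ for the closed unital subalgebras generated by the indicated elements, without their adjoints. Call a map $T$ from a unital C\*-algebra $A$ to a unital Banach algebra $B$ *admissible* if, for all $a,b\in A$, there is a bounded unital homomorphism
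$$\Phi_{a,b}:\langle a,b\rangle\to B,\qquad \Phi_{a,b}(a)=T(a),\quad\Phi_{a,b}(b)=T(b).$$

Given the map in Theorem A, adjoin new units to both algebras and put $T(a+\lambda)=T(a)+\lambda$. The result is admissible. It therefore suffices to prove that admissible maps are bounded homomorphisms. Admissibility passes to unital C\*-subalgebras of $A$, to quotients of $B$, and to the opposite algebras.

**Transfer.** All the maps $\Phi_{a,b}$ with $a$ fixed agree on $\langle a\rangle$. Taking $b\in\langle a\rangle$ shows that they agree there with $T$. Thus $T$ is a bounded unital homomorphism on each $\langle a\rangle$, and
$$\Phi_{a,b}=T\quad\text{on }\langle a\rangle\cup\langle b\rangle .$$
Consequently, an identity or norm-limit formula built from sums and products of elements of $\langle a\rangle\cup\langle b\rangle$ remains true when each of these elements is replaced by its image under $T$. We call this *transfer along $(a,b)$*.

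In particular, $T$ is homogeneous and preserves zero products and commutation. It is additive on orthogonal positive elements $a,b$, since both lie in $\langle a-b\rangle$.

**Lemma 2.1.** *An additive admissible map is a bounded homomorphism.*

*Proof.* Cuntz [8] proved that a linear map from a C\*-algebra to a Banach space is bounded if it is bounded on every C\*-subalgebra generated by one self-adjoint element. So $T$ is bounded. By [3], a bounded bilinear map $\beta$ on a C\*-algebra that vanishes on pairs with zero product satisfies $\beta(ab,c)=\beta(a,bc)$. Apply this to $\beta(a,b)=T(a)T(b)$ with $c=1$, as in [15]. ∎

It remains to show that
$$\Delta(a,b):=T(a+b)-T(a)-T(b)$$
vanishes. **Until the end of §6, we may therefore assume that $T$ is admissible, $A$ is separable, and $T(A)$ generates $B$ as a Banach algebra.**

We use standard C\*-algebra theory [14], including Kadison transitivity and the following facts. Here $\operatorname{her}(h)=\overline{hAh}$ for $h\geq 0$.

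* **(F1)** A closed right ideal $R$ of a C\*-algebra $C$ contains $c$ if $\omega(cc^*)=0$ for every pure state $\omega$ of $C$ that vanishes on $RR^*$.
* **(F2)** An irreducible representation restricts, on any hereditary C\*-subalgebra that it does not annihilate, to an irreducible representation on the essential subspace.
* **(F3)** For a finite row $Y$ over $A$, polar decomposition gives $\operatorname{her}(YY^*)\cong\operatorname{her}(Y^*Y)$, the latter taken in the matrix algebra over $A$.
* **(F4)** (Excision [2].) For a pure state $\varphi$ of $A$, there are positive contractions $u_\iota$ with $\varphi(u_\iota)=1$ and $\|u_\iota xu_\iota-\varphi(x)u_\iota^2\|\to0$ for all $x\in A$.

We have no uniform bound on the maps $\Phi_{a,b}$. The next lemma compensates for this by letting us pass to a quotient using powers of a single element.

**Lemma 2.2.** *Let $I$ be a closed ideal of a separable unital C\*-algebra, and let $u$ be a unitary. There is $k\in I$ with $0\le k\le\frac12$ such that $w=(1-k)u$ satisfies $\|yw^j\|\to0$ for every $y\in I$.*

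*Proof.* Choose a quasicentral approximate unit $(v_n)_{n\geq1}$ of positive contractions in $I$, with $v_{n+1}v_n=v_n$ and $\|[v_n,u]\|\le8^{-n}$. Put $k=\sum_n2^{-n-1}v_n$. The $v_n$ commute, and $k\ge2^{-n-1}$ on the support of $v_n$. Hence
$$\|v_nw\|\le1-2^{-n-1},\qquad\|[v_n,w]\|\le8^{-n}.$$
For $j=n2^n$ we obtain
$$\|v_{n-1}w^j\|=\|v_{n-1}v_n^jw^j\|\le\|(v_nw)^j\|+j^28^{-n}\le \exp(-n/2)+n^22^{-n}.$$
Since $yv_{n-1}\to y$ and $\|yw^j\|$ is nonincreasing in $j$, the result follows. ∎

## 3. Matrix cones

Let $C_0=C_0(0,1]$, with coordinate function $t$, and let $e_{ij}$ be the standard matrix units. A *cone* in a Banach algebra is a bounded homomorphism from $C_0\otimes M_2$ into that algebra. Cones in $A$ need not preserve adjoints.

**Lemma 3.1.** *Let $\Psi$ be a cone in $B$. If $y\in B$ anticommutes with $\Psi(t\otimes m)$ for every traceless $m$, then $y\Psi(f\otimes1)=0$ for all $f\in C_0$.*

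*Proof.* The square of a Pauli matrix is $1$, so $y$ commutes with $\Psi(t^2\otimes1)$, and hence with every $\Psi(f\otimes1)$. The product of the three Pauli matrices is $i1$, so $y$ also anticommutes with $\Psi(t^3\otimes1)$. Thus $y\Psi(t^3\otimes1)=0$, and $t^3$ generates $C_0$. ∎

**Lemma 3.2.** *For every cone $\psi$ in $A$ there is a cone $\Psi$ in $B$ such that*
$$T(\psi(f\otimes m))=\Psi(f\otimes m)$$
*whenever $f\in C_0$ and $m$ is traceless or idempotent.*

*Proof.* If $h\in M_2$ is traceless and $h^2=1$, then $t\otimes h$ generates $C_0\otimes\operatorname{span}\{1,h\}$ as a closed algebra. Put
$$h_1=e_{11}-e_{22},\qquad h_2=e_{12}+e_{21},\qquad h_3=h_1+e_{12}.$$
These matrices have square $1$ and span the traceless matrices. The elements $t\otimes h_1$ and $t\otimes h_2$ generate $C_0\otimes M_2$. We may therefore define
$$\Psi=\Phi_{\psi(t\otimes h_1),\,\psi(t\otimes h_2)}\circ\psi .$$
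It agrees with $T\circ\psi$ on $C_0\otimes\operatorname{span}\{1,h_i\}$ for $i=1,2$.

For traceless $m$, put $y(f,m)=T(\psi(f\otimes m))-\Psi(f\otimes m)$. Transfer along $(\psi(f\otimes m),\psi(t\otimes1))$ gives
$$y(f,m)\Psi(t^{1/j}\otimes1)\to y(f,m).\tag{1}$$
We also have
$$(f\otimes m)(t\otimes h_i)+(t\otimes h_i)(f\otimes m)=\operatorname{tr}(mh_i)\,tf\otimes1 .$$
Transfer this along $(\psi(f\otimes m),\psi(t\otimes h_i))$ and subtract its image under $\Psi$. This shows that $y(f,m)$ anticommutes with $\Psi(t\otimes h_i)$, provided $y(t,h_i)=0$. That condition holds for $i=1,2$.

Let $y=y(t,h_3)$. Since $h_3e_{11}=e_{11}$, transfer along $(\psi(t\otimes h_3),\psi(t\otimes h_1))$ gives $y\Psi(t\otimes e_{11})=0$. As $y$ anticommutes with $\Psi(t\otimes h_2)$ and $h_2e_{11}h_2=e_{22}$, we also get $y\Psi(t^3\otimes e_{22})=0$. Hence $y\Psi(t^3\otimes1)=0$, and (1) gives $y=0$.

The condition therefore holds for $i=3$ as well. Lemma 3.1 and (1) now give $y(f,m)=0$ for every traceless $m$.

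Finally, let $p$ be a rank-one idempotent. On $C_0\otimes\operatorname{span}\{1,p\}$, both $T\circ\psi$ and $\Psi$ are bounded homomorphisms. They agree on the generator $t\otimes(2p-1)$, so they coincide. ∎

**Lemma 3.3.** *Let $\psi,\Psi$ be as in Lemma 3.2. If $x\in A$ satisfies $x\psi(f\otimes e_{11})=\psi(f\otimes e_{21})$ for all $f\in C_0$, then*
$$T(x)\Psi(f\otimes e_{11})=\Psi(f\otimes e_{21})\qquad(f\in C_0).$$

*Proof.* For $\lambda\in\{0,1\}$, consider the idempotents $p_\lambda=e_{11}-\lambda e_{12}$ and $q_\lambda=1-p_\lambda$. They satisfy
$$e_{11}p_\lambda=p_\lambda,\qquad p_\lambda e_{11}=e_{11},\qquad p_\lambda(e_{21}+\lambda e_{11})=0.$$
Every function in $C_0$ is a product of two such functions. The hypothesis therefore gives
$$(x+\lambda)\psi(f\otimes p_\lambda)=\psi\big(f\otimes(e_{21}+\lambda e_{11})p_\lambda\big).$$
The sequence $\psi(t^{1/j}\otimes q_\lambda)$ is a left approximate unit for this element. By transfer along $(x,\psi(t\otimes(p_\lambda-q_\lambda)))$, the sequence $\Psi(t^{1/j}\otimes q_\lambda)$ is a left approximate unit for every $(T(x)+\lambda)\Psi(f\otimes p_\lambda)$. Multiplying on the right, we see that it is also one for every $(T(x)+\lambda)\Psi(f\otimes e_{11})$.

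The element
$$y=(T(x)+\lambda)\Psi(f\otimes e_{11})-\Psi\big(f\otimes(e_{21}+\lambda e_{11})\big)$$
does not depend on $\lambda$, and $\Psi(t^{1/j}\otimes q_\lambda)y\to y$ for both values of $\lambda$. Thus $\Psi(g\otimes p_\lambda)y=0$ for all $g\in C_0$. Since $p_0$ and $p_1$ generate $M_2$ as a left ideal, $\Psi(C_0\otimes M_2)y=0$. Hence $y=0$. ∎

## 4. Linearity on matrix subalgebras

**Proposition 4.1.** *Let $D\otimes M_2$ be a C\*-subalgebra of $A$. Let $s,e\in D$ be positive contractions with $es=s$, and put $P=T(s\otimes1)$. There are linear maps $L,L':A\to B$ such that*
$$T(x)P=L(x),\qquad PT(x)=L'(x)$$
*for all $x$ in some neighbourhood of $e\otimes e_{12}$ in $A$.*

*Proof.* By passing to opposite algebras, it suffices to construct $L$. Let $\Psi_s$ be the cone that Lemma 3.2 associates with $f\otimes m\mapsto f(s)\otimes m$.

Fix $\alpha\in\mathbb C^2$ with $e_{12}\alpha\ne0$. Let $\varepsilon_{ij}$ be the matrix units of the basis $(\alpha,e_{12}\alpha)$, which need not be orthogonal. Then $e_{12}\varepsilon_{11}=\varepsilon_{21}$. For complex $\theta$ with $|\theta|\le1$, the matrix $p_\theta=\varepsilon_{11}+\theta\varepsilon_{21}$ is idempotent. By Lemma 3.2,
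$$T(s\otimes p_\theta)=T(s\otimes\varepsilon_{11})+\theta T(s\otimes\varepsilon_{21}).\tag{2}$$
Choose an open ball $\mathcal U\subset A$ about $1$ such that $\|v-1\|\,\|1-p_\theta\|<1$ for all $v\in\mathcal U$ and $|\theta|\le1$. Define
$$\Theta(v)=T\big(v(e\otimes\varepsilon_{21})\big)\,T(s\otimes\varepsilon_{11})\qquad(v\in\mathcal U).$$
We claim that, for $x\in A$, $v\in\mathcal U$ and $|\theta|\le1$,
$$x(s\otimes p_\theta)=v(s\otimes\varepsilon_{21})\quad\Longrightarrow\quad T(x)T(s\otimes p_\theta)=\Theta(v).\tag{3}$$

The element $S=1+(v-1)(e\otimes(1-p_\theta))$ is invertible. For $f\in C_0$ it satisfies
$$S(f(s)\otimes p_\theta)=f(s)\otimes p_\theta,\qquad S(f(s)\otimes\varepsilon_{21})=v(f(s)\otimes\varepsilon_{21}).$$
Choose an algebra automorphism $\gamma$ of $M_2$ with $\gamma(e_{11})=p_\theta$ and $\gamma(e_{21})=\varepsilon_{21}$. Define a cone, independent of $x$, by
$$\psi(f\otimes m)=S(f(s)\otimes\gamma(m))S^{-1}.$$
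The hypothesis of (3) persists when $s$ is replaced by $f(s)$, so $x\psi(f\otimes e_{11})=\psi(f\otimes e_{21})$. By Lemma 3.3, $T(x)\Psi(f\otimes e_{11})$ is the same for all $x$ satisfying that hypothesis. Moreover,
$$\psi(t^{1/j}\otimes e_{11})(s\otimes p_\theta)=s^{1+1/j}\otimes p_\theta\to s\otimes p_\theta .$$
Transfer along $(\psi(t\otimes e_{11}),s\otimes p_\theta)$ shows that $T(x)T(s\otimes p_\theta)$ is also the same for all such $x$.

One such element is $x_0=v(e\otimes\varepsilon_{21})$. Since $x_0(s\otimes\varepsilon_{21})=0$, equation (2) gives $T(x_0)T(s\otimes p_\theta)=\Theta(v)$. This proves (3).

Now take $v,v'\in A$ and put $x=v(e\otimes\varepsilon_{21})+v'(e\otimes\varepsilon_{22})$. Then $x(s\otimes p_\theta)=(v+\theta v')(s\otimes\varepsilon_{21})$. By (2) and (3),
$$\Theta(v+\theta v')=T(x)T(s\otimes\varepsilon_{11})+\theta\,T(x)T(s\otimes\varepsilon_{21})$$
whenever $|\theta|\le1$ and $v+\theta v'\in\mathcal U$. Thus $\Theta$ preserves convex combinations and is complex affine on small complex discs. It is therefore the restriction of a complex affine map $A\to B$.

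For $x$ near $e\otimes e_{12}$, the element
$$v(x)=1+(x-e\otimes e_{12})(e\otimes\varepsilon_{12})$$
lies in $\mathcal U$ and satisfies $v(x)(s\otimes\varepsilon_{21})=x(s\otimes\varepsilon_{11})$. Hence $T(x)T(s\otimes\varepsilon_{11})=\Theta(v(x))$ is complex affine in $x$ near $e\otimes e_{12}$. Homogeneity of $T$ forces its constant term to be zero.

Two linearly independent choices of $\alpha$ give idempotents $\varepsilon_{11},\varepsilon'_{11}$ with $\varepsilon_{11}m+\varepsilon'_{11}m'=1$ for some $m,m'\in M_2$. Then
$$T(s^2\otimes1)=T(s\otimes\varepsilon_{11})\Psi_s(t\otimes m)+T(s\otimes\varepsilon'_{11})\Psi_s(t\otimes m').$$
This proves the assertion with $s^2$ in place of $s$. Apply it to $s^{1/2}$. ∎

**Proposition 4.2.** *Let $C=D\otimes M_r$ be a C\*-subalgebra of $A$, where $r\in\{2,3\}$. Then $T$ is a bounded homomorphism on $C+\mathbb C1$, and*
$$T(c)\,\Delta(a,b)\,T(c')=0\qquad(c,c'\in C,\ a,b\in A).$$

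*Proof.* Let $s,e\in D$ be positive contractions with $es=s$, and put $P=T(s\otimes1)$. We first prove
$$P\Delta(a,b)P=0\qquad(a,b\in A).\tag{4}$$

Suppose that $r=2$, and take $L,L'$ from Proposition 4.1. The linear maps $PL(\cdot)$ and $L'(\cdot)P$ agree on an open set, hence everywhere. Fix $a\in A$ and put
$$y=PL(a)-PT(a)P=L'(a)P-PT(a)P.$$
Let $n\in M_2$ be close to $e_{12}$, with $n^2=0$. Put $N=T(e\otimes n)$, which commutes with $P$. For small $z\in\mathbb C$, let $x=e\otimes n+za$. Since $(x-za)^2=0$, transfer along $(x,a)$ gives
$$0=P\big(T(x)-zT(a)\big)^2P=\big[PN+z(L'(a)-PT(a))\big]\big[NP+z(L(a)-T(a)P)\big].$$
The coefficient of $z$ is $Ny+yN$, so this element vanishes.

The square-zero matrices $\begin{pmatrix}-\theta&1\\-\theta^2&\theta\end{pmatrix}$ with $\theta$ small span the traceless matrices. Lemmas 3.2 and 3.1, applied to the cone $f\otimes m\mapsto f(e)\otimes m$, give $yT(e\otimes1)=0$. But $y\in BP$ and $PT(e\otimes1)=P$, so $y=0$. Thus $PT(a)P=PL(a)$ is linear in $a$, which proves (4).

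For $r=3$, apply the case $r=2$ to $s^{1/2}$ in each of the three $2\times2$ corners. Multiplying by $T(s^{1/2}\otimes e_{ii})$ on the left and $T(s^{1/2}\otimes e_{ll})$ on the right gives
$$T(s\otimes e_{ii})\Delta(a,b)T(s\otimes e_{ll})=0\qquad(1\le i,l\le3).$$
Summing gives (4), because $T$ is additive on orthogonal positive elements.

Now choose a strictly positive $h\in D$ and an approximate unit $s_j=f_j(h)$, where $0\le f_j\le1$ and each $f_j$ vanishes near $0$. Equation (4) applies to $P_j=T(s_j\otimes1)$. For $c\in C$, transfer along $(c,h\otimes1)$ shows that $P_jT(c)$, $T(c)P_j$ and $P_jT(c)P_j$ all tend to $T(c)$. This gives the displayed assertion, and also $\Delta(a,b)=0$ for $a,b\in C$. Lemma 2.1, applied to $C+\mathbb C1$, completes the proof. ∎

## 5. The ideal generated by the blocks

A *block* is a hereditary C\*-subalgebra of $A$ isomorphic to $D\otimes M_2$ for some C\*-algebra $D$. Let $Z$ be the closed **right** ideal of $B$ generated by the images of all blocks under $T$.

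A hereditary subalgebra $C'\cong D'\otimes M_3$ is the linear span of three blocks. By Proposition 4.2, $T(C')\subset Z$.

**Proposition 5.1.** *If $c$ belongs to a block, then $T(a)T(c)\in Z$ for every $a\in A$, and $a\mapsto T(a)T(c)$ is linear.*

*Proof.* Let $D_1\otimes M_2$ be a block. Take positive contractions $s,e\in D_1$ with $es=s$, and put
$$D=\overline{sD_1s},\qquad C=D\otimes M_2.$$
Then $C$ is a block, and $e$ acts as a unit on $D$. The union of these blocks $C$ is dense in $D_1\otimes M_2$, where $T$ is continuous. It therefore suffices to treat $c\in C$.

Fix $a\in A$ and $b=\lambda(e\otimes e_{12})$, where $\lambda\in\mathbb C$. Put
$$R=\{c\in C:\ T(a)T(c)\in Z\ \text{ and }\ \Delta(a,b)T(c)=0\}.$$
By Proposition 4.2, $R$ is a closed right ideal of $C$. We shall prove that $R=C$.

Let $\sigma$ be an irreducible representation of $A$ on $H$ with $\sigma(C)\ne0$. By (F2), $\overline{\sigma(C)H}=K\otimes\mathbb C^2$, where $D$ acts irreducibly on $K$. On this subspace, $\sigma(e\otimes m)$ acts as $1\otimes m$.

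**Step 1.** *If $\xi\in K$ and $\alpha\in\mathbb C^2$ satisfy*
$$\sigma(a)(\xi\otimes\alpha)\notin\xi\otimes\mathbb C^2,\tag{5}$$
*then $\xi\otimes\alpha\in\sigma(R)H$.*

Normalize $\xi$ and $\alpha$. Put $\zeta=\xi\otimes\alpha$, and let $\varphi$ be its vector state. Complete $\alpha$ to an orthonormal basis $(\alpha,\beta)$, and set
$$a_1=1,\qquad a_2=e\otimes\beta\alpha^*,\qquad a_3=a.$$
By (5), the vectors $\sigma(a_i)\zeta$ are linearly independent. Hence the scalar matrix $G=(\varphi(a_i^*a_l))$ satisfies $G\ge2\kappa1$ for some $\kappa>0$. Put $X=(a_i^*a_l)-G\in M_3(A)$.

By Kadison transitivity, some positive contraction $d_0\in D\otimes\alpha\alpha^*$ satisfies $\sigma(d_0)\zeta=\zeta$. Then $\varphi(d_0X_{il}d_0)=0$ for all $i,l$. By (F4), a suitable element $u=d_0u_\iota^2d_0$ is a positive contraction in $D\otimes\alpha\alpha^*$ with
$$\sigma(u)\zeta=\zeta,\qquad\|uXu\|\le\kappa/4 .$$
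Here elements of $A$ act diagonally on matrices.

Choose continuous functions $f,f_1:[0,1]\to[0,1]$ such that $f=0$ on $[0,\frac12]$, $f=1$ on $[\frac34,1]$, $f_1=0$ on $[0,\frac34]$ and $f_1(1)=1$. Put $d=f(u)$ and $d_1=f_1(u)$. Then $dd_1=d_1$ and $\sigma(d_1)\zeta=\zeta$.

We have $d=ug(u)d$ for the function $g(\tau)=1/\max(\tau,\frac12)$, which is bounded by $2$. Hence $dXd\ge-\kappa d^21_3$. The row $Y=(a_1d,a_2d,a_3d)$ therefore satisfies
$$\kappa\,d^21_3\le Y^*Y\le\kappa'\,d^21_3$$
for some $\kappa'$. By (F3),
$$C':=\operatorname{her}(YY^*)\cong\operatorname{her}(d)\otimes M_3.$$
Each $a_id$ lies in $C'$, because $(a_id)(a_id)^*\le YY^*$ and $(a_id)^*(a_id)\le\|a_i\|^2YY^*$. Also, $bd$ is a linear combination of $d$ and $a_2d$. Thus $d_1\in C'$, and $xd_1\in C'$ for $x\in\{a,b,a+b\}$.

To use transfer, we encode $d_1$ and an approximate unit of $C'$ in one element. Let $k_0$ be a strictly positive contraction in $C'$. Then
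$$k_1=1-(1-d)(1-k_0)(1-d)$$
is a positive contraction in $C'$ with $k_1d_1=d_1$. It is strictly positive, since a state vanishing on it must vanish on $d$ and then on $k_0$. So $k=k_1+d_1$ is strictly positive in $C'$, and $d_1=(k-1)_+\in\langle k\rangle$. Transfer along $(x,k)$ gives
$$T(k^{1/j})T(x)T(d_1)\to T(x)T(d_1)\qquad(x=a,\ b,\ a+b).$$
Since $T(C')\subset Z$, we get $T(a)T(d_1)\in Z$. Proposition 4.2 for $C'$ gives $\Delta(a,b)T(d_1)=0$. Hence $d_1\in R$, and $\zeta=\sigma(d_1)\zeta\in\sigma(R)H$.

**Step 2.** *Let $I$ be the closed ideal of $A$ generated by the elements $[a,d\otimes1]c$, where $d\in D$ and $c\in C$. Then $I\cap C\subset R$.*

Let $\omega$ be a pure state of $C$ vanishing on $RR^*$. Extend it to a pure state of $A$, with GNS triple $(\sigma,H,\eta)$. Then $\eta\in K\otimes\mathbb C^2$ and $\eta\perp\sigma(R)H$.

The set of pairs $(\xi,\alpha)$ satisfying (5) is open. If it were nonempty, the corresponding tensors would span $K\otimes\mathbb C^2$, and Step 1 would give $\eta=0$. So $\sigma(a)$ leaves every subspace $\xi\otimes\mathbb C^2$ invariant.

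The restriction of $\sigma(a)$ to $K\otimes\mathbb C^2$ is thus a $2\times2$ matrix of operators on $K$, each preserving every line. These operators are scalars. Consequently $\sigma(I)=0$, so $\omega$ vanishes on $I\cap C$. Step 2 follows from (F1).

**Step 3.** *$R=C$.*

Write $I\cap C=I_0\otimes M_2$, where $I_0$ is an ideal of $D$. Apply Lemma 2.2 to $I_0$ and the unitary $\exp(is)$ in the unitization of $D$, obtaining $w$. Put
$$U=1+(\exp(is)-1)\otimes1,\qquad W=1+(w-1)\otimes1.$$
Then $W-U\in I\cap C$, and $yW^j\to0$ for every $y\in I\cap C$.

Let $x\in\{a,b,a+b\}$. Since $b$ commutes with $W$, the element $y=[x,W](W-1)$ belongs to $I$. As $C$ is hereditary, $|y|\in I\cap C$. Hence $\|yW^j\|=\||y|W^j\|\to0$. Writing $V=T(W-1)$ and transferring along $(x,W)$, we obtain
$$T(x)V^2T(W)^j-VT(x)V\,T(W)^j\to0.\tag{6}$$
Now $V\in Z$, and $V\Delta(a,b)V=0$ by Proposition 4.2. Multiply (6) on the right by the bounded sequence $T(U^{-j})$, and put $c_j=(W-1)^2W^jU^{-j}\in C$. Since $T$ is a homomorphism on $C+\mathbb C1$, we get
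$$\operatorname{dist}\big(T(a)T(c_j),Z\big)\to0,\qquad\Delta(a,b)T(c_j)\to0 .$$
But $c_j-(U-1)^2\in I\cap C\subset R$ for every $j$. It follows that $(U-1)^2\in R$. This element is $(\exp(is)-1)^2\otimes1$, which generates $C$ as a closed right ideal. So $R=C$.

**Step 4.** We have proved that $T(a)T(C)\subset Z$ and $\Delta(a,b)T(C)=0$, for every $\lambda$. Take $P$ and $L$ from Proposition 4.1. For large $\lambda$,
$$T(a)P=T(a+b)P-T(b)P=\lambda L(e\otimes e_{12}+a/\lambda)-\lambda L(e\otimes e_{12})=L(a).$$
Thus $a\mapsto T(a)P$ is linear. Since $T(C)\subset\overline{PB}$, the proposition follows. ∎

**Corollary 5.2.** *$Z$ is a two-sided ideal. It equals the closed left ideal generated by the images of the blocks, and $\Delta(a,b)Z=0$ for all $a,b\in A$.*

*Proof.* Since $T(A)$ generates $B$, Proposition 5.1 gives the first and last assertions. Applied to the opposite algebras, it shows that the corresponding closed left ideal is also two-sided. The two ideals have the same generators, so they coincide. ∎

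## 6. The quotient and the end of the proof

Let $J$ be the hereditary C\*-subalgebra generated by all blocks. It is invariant under unitary conjugation, hence is an ideal of $A$.

If $x^2=0$, the row $Y=(|x|,x)$ has $Y^*Y=x^*x\otimes1_2$. By (F3), $\operatorname{her}(x^*x+xx^*)$ is a block, and it contains $x$. So $J$ contains all square-zero elements. Every irreducible representation of dimension greater than one is nonzero on some square-zero element $f(h)yg(h)$, where $h=h^*$ and $fg=0$. Therefore **$A/J$ is commutative**.

Let $\rho:A\to B/Z$ be the composition of $T$ with the quotient map. It is admissible and vanishes on every block.

**Proposition 6.1.** *The map $\rho$ vanishes on $J_+$ and is additive.*

*Proof.* In this proof, $\Phi_{a,b}$ denotes the interpolating homomorphisms for $\rho$. Call an element $y\in B/Z$ *real* if $\sup_{\tau\in\mathbb R}\|\exp(i\tau y)\|<\infty$. We use three facts.

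* Each $\Phi_{a,b}$ sends the self-adjoint elements of its domain to real elements.
* Sums and differences of commuting real elements are real.
* If $y$ and $iy$ are both real, then $y=0$. This is Liouville's theorem applied to $z\mapsto\exp(zy)$.

**Step 1: $\rho(J_+)=0$.** Let $\mathcal N=\{h\in A_{sa}:\rho(h)=0\}$. Take $a,b\in\mathcal N$ and put $x=a+ib$. Then
$$\rho(x)=i\Phi_{x,a}(b)=\Phi_{x,b}(a),$$
so $\rho(x)=0$. The domain of $\Phi=\Phi_{x,a+b}$ contains $a$ and $b$, and $\Phi(a)=-i\Phi(b)$. Hence $\Phi(a)=\Phi(b)=0$, and $\rho(a+b)=0$. Thus $\mathcal N$ is a real subspace.

Suppose that $h_j\in\mathcal N$ and $h_j\to h$. The element $\rho(h)=\Phi_{h,h_j}(h-h_j)$ has spectral radius at most $\|h-h_j\|$. It is therefore real and quasinilpotent. Gelfand's theorem says that an element with spectrum $\{1\}$ and bounded positive and negative powers equals $1$. Applying it to each $\exp(i\tau\rho(h))$ gives $\rho(h)=0$. So $\mathcal N$ is closed.

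If $0\le k\le h\in\mathcal N$, then $h^{1/j}k\to k$, and transfer along $(h,k)$ gives $\rho(k)=0$. Thus $\mathcal N\cap A_+$ is a closed hereditary cone. It is therefore the positive part of a hereditary C\*-subalgebra [14, §1.5]. That subalgebra contains all blocks, hence contains $J$.

**Step 2: $\rho(x)$ commutes with $\rho(h)$ for $x\in A$ and $h\in A_{sa}$.** We may assume that $\|h\|\le1$. Put $u=\exp(ih)$, so that $\langle u\rangle=\langle h\rangle$. Take $w=(1-k)u$ from Lemma 2.2, applied to $J$.

We have $u=(1-k)^{-1}w\in\langle w,k\rangle$ and $\rho(k)=0$. Hence $\rho(w)=\Phi_{w,k}(u)$. In particular, $\rho(w)$ is invertible and its negative powers are bounded. For every $x\in A$ and $y\in J\cap\langle x,w\rangle$, it follows that
$$\Phi_{x,w}(y)=\Phi_{x,w}(yw^j)\,\rho(w)^{-j}\to0,$$
so $\Phi_{x,w}(y)=0$.

Taking $x=u$ and $y=w-u$ gives $\rho(w)=\rho(u)$. Taking $x$ arbitrary and $y=[x,w]$ then shows that $\rho(x)$ commutes with $\rho(u)$, hence with $\rho(h)$.

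**Step 3: additivity.** We compare real and imaginary parts, as in [6, 7]. Let $a,b\in A_{sa}$ and $x=a+ib$. Then
$$\rho(x)=\rho(a)+ib'=a'+i\rho(b),$$
where $b'=\Phi_{x,a}(b)$ and $a'=\Phi_{x,b}(a)$ are real. By Step 2, the elements $\rho(x),\rho(a),\rho(b)$ commute, and $a',b'$ lie in their span. Hence both differences in
$$\rho(a)-a'=i\big(\rho(b)-b'\big)$$
are real, so both vanish. This proves
$$\rho(a+ib)=\rho(a)+i\rho(b).\tag{7}$$
Apply (7) and homogeneity to $(1-i)(a+ib)=(a+b)+i(b-a)$. We obtain
$$\rho(a+b)-\rho(a)-\rho(b)=i\big(\rho(b)-\rho(a)-\rho(b-a)\big).$$
The left side and the expression in parentheses are both real, so they vanish. Thus $\rho$ is additive on $A_{sa}$, and by (7) on $A$. ∎

**Proof of Theorem A.** By Proposition 6.1, $\Delta(a,b)\in Z$ for all $a,b\in A$. If $J=0$, then $Z=0$ and $T$ is additive. Otherwise, let $k$ be strictly positive in $J$. The elements $E_j=T(k^{1/j})$ form a bounded sequence, and they lie in $Z$ because $\rho(J_+)=0$.

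If $c$ lies in a block, transfer along $(c,k)$ gives $T(c)E_j\to T(c)$. By Corollary 5.2, these elements $T(c)$ generate $Z$ as a closed left ideal. Hence $yE_j\to y$ for every $y\in Z$. The same corollary gives $\Delta(a,b)E_j=0$. Therefore
$$\Delta(a,b)=\lim_j\Delta(a,b)E_j=0 .$$
So every admissible map is additive, and Lemma 2.1 completes the proof. ∎

## 7. Limits of the theorem

The first two examples use an elementary fact: a homogeneous scalar function on a vector space agrees, at any two points, with some linear functional.

**7.1. The domain cannot be an arbitrary uniform algebra.** Let $\nu:\mathbb C^2\to\mathbb C$ be homogeneous but not additive. On the bidisc algebra, the map
$$f\mapsto\begin{pmatrix}f(0)&\nu(\nabla f(0))\\0&f(0)\end{pmatrix}$$
is a nonlinear 2-local homomorphism into $M_2$.

**7.2. The Jordan analogue is false.** Let $\nu$ be a homogeneous nonadditive function on the traceless $2\times2$ matrices. Define $T:M_2\to M_4$ by
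$$T(\lambda1+x)=\lambda1+\begin{pmatrix}x&\nu(x)1\\0&-x\end{pmatrix}\qquad(\operatorname{tr}x=0).$$
Replacing $\nu$ by any linear functional gives a Jordan homomorphism, since $x^2$ is scalar. So $T$ is a nonlinear 2-local Jordan homomorphism. The involution therefore cannot be removed from the Jordan theorem of [6].

**7.3. Complex scalars are necessary.** Aarnes [1] constructed a nonlinear map $q:C([0,1]^2,\mathbb R)\to\mathbb R$ that is a character on every singly generated closed unital subalgebra. We check that $q$ agrees with a point evaluation on each pair $f,g$.

We may assume that $q(f)=q(g)=0$. Suppose that $f$ and $g$ have no common zero. For small $\epsilon>0$, the functions $F=(1-|f|/\epsilon)_+$ and $G=(1-|g|/\epsilon)_+$ are then orthogonal. Both lie in $\langle F-G\rangle$, so $q(F)q(G)=0$. This contradicts $q(F)=q(G)=1$.

**7.4. Corollary C fails for weak-2-local derivations.** A map $\partial:A\to X$ is a *weak-2-local derivation* if, for all $a,b\in A$ and $\phi\in X^*$, there is a derivation $\delta$ such that $\phi\circ\delta$ agrees with $\phi\circ\partial$ at $a$ and $b$. Tian and Xu [18] proved that such maps are derivations when $X=A$. This does not extend to general bimodules.

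Let $A=C[0,1]$ and $X=L^2([0,1]^2)$, with $(f\cdot m\cdot g)(s,t)=f(s)m(s,t)g(t)$. Let $E_f$ be the union of the level sets of $f$ that have positive measure. Define
$$\partial(f)(s,t)=\mathbf 1_{E_f}(s)\,\big(f(s)-f(t)\big).$$
This map is not additive. For $f(s)=s$ and $g(s)=\max(s,\frac12)$, we have $\partial(f)=\partial(f+g)=0$ but $\partial(g)\ne0$.

Now take any $f,g\in A$, and put $h=\alpha f+\beta g$. Up to a null set, $\Sigma=\{(s,t):h(s)=h(t)\}$ is the union of the squares $F\times F$, where $F$ runs over the level sets of $h$ of positive measure. If $\alpha\beta\ne0$, then $f|_F$ and $g|_F$ have the same level sets, so $E_f\cap F=E_g\cap F$ up to a null set. Hence $\alpha\partial(f)+\beta\partial(g)$ vanishes almost everywhere on $\Sigma$. This is also clear when $\alpha\beta=0$.

If $\phi\in X^*$ annihilates $\delta(h)$ for every inner derivation $\delta$, then $\phi$ is supported on $\Sigma$. It therefore annihilates $\alpha\partial(f)+\beta\partial(g)$. By duality in $\mathbb C^2$, for every $\phi\in X^*$ the pair $(\phi\partial(f),\phi\partial(g))$ lies in the subspace $\{(\phi\delta(f),\phi\delta(g)):\delta\text{ inner}\}$. So $\partial$ is a nonlinear weak-2-local derivation.
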